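\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\G{\Gamma}
\def\C{\mathbb C}
\def\M{\mathcal M}
\def\PP{\mathcal P}
\def\HH{\mathcal H}
\def\LL{\mathcal L}
\def\RR{\mathcal R}
\def\EE{\mathcal E}
\def\p{\partial}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Existence and non-existence of symplectic structures for the elliptic spin Ruijsenaars--Schneider system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the undeformed elliptic spin Ruijsenaars--Schneider equations with $N\ge3$ particles and $l\ge2$ spin components preserve no algebraic symplectic form, either on the full phase space or on Krichever's partially reduced one. Every invariant algebraic bracket, with or without the Jacobi identity, has the branch points of the spectral curve as Casimirs. The system becomes Hamiltonian when the spin phases are attached to the zeros of the determinant of the Lax matrix instead of its pole. For this phase space, and for the completely reduced one, we give the symplectic form in the original variables for all $N\ge l\ge2$, together with action-angle variables.
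\end{abstract}

\section{Introduction}

The elliptic spin Ruijsenaars--Schneider (RS) equations of Krichever and Zabrodin \cite{KZ} are
\begin{equation}\label{rs}
\dot x_i=f_{ii},\qquad \dot a_i=\sum_{j\ne i}V(x_{ij})f_{ji}\,a_j,\qquad
\dot b_i=-\sum_{j\ne i}V(x_{ji})f_{ij}\,b_j .
\end{equation}
The $N$ particles $x_i$ move on an elliptic curve $\G_0=\C/\Lambda$ and carry $l$-dimensional columns $a_i$ and rows $b_i$. We write $f_{ij}=b_ia_j$, $x_{ij}=x_i-x_j$ and $V(x)=\zeta(x)-\zeta(x+\eta)$, where $\eta\notin\Lambda$ is arbitrary and $\sigma,\zeta,\wp$ are the Weierstrass functions. The phase space $\PP$ consists of the points $x_i$, with $x_{ij}\neq0,\pm\eta$, and the rank one matrices $\rho_i=a_ib_i$. It has dimension $2Nl$. Equations (\ref{rs}) define a $GL_l$-invariant vector field $D$ on $\PP$, and $S=\sum\rho_i$ is conserved.

The rational degeneration of (\ref{rs}) was shown to be Hamiltonian by Arutyunov and Frolov \cite{AF}, and the trigonometric one by Chalykh and Fairon \cite{CF} (see also \cite{AO,FFM}). In both cases the Poisson structure lives on the whole $2Nl$-dimensional space and is generically nondegenerate.

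For the elliptic system, Krichever \cite{K} applied the universal two-form of \cite{KP} to the space $\M$ on which $S$ is diagonal. He expressed the form through spectral data and left open its expression in the original coordinates for $l>1$. Soloviev \cite{So} observed that the zeros of the determinant of the Lax matrix have to be fixed, and computed the form on the resulting leaves for $N=2$. Related Poisson structures on moduli spaces of multiplicative Higgs bundles appear in \cite{HM}.

Recently Arutyunov and Hardi \cite{AH}, and then Arutyunov, Hardi and Polvara \cite{AHP}, obtained explicit Poisson brackets for a deformation of (\ref{rs}) with $l-1$ additional dynamical variables, the inhomogeneities. When these tend to zero the equations become (\ref{rs}), but the limiting bracket violates the Jacobi identity. This leaves open whether (\ref{rs}) itself is Hamiltonian for some other bracket.

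Our main goal is to answer this question. For $N\ge3$, $l\ge2$ we show that no nondegenerate algebraic bracket on $\PP$ or on $\M$ is preserved by the flow (Theorem \ref{main}). Adding constant parameters to the phase space does not help. In particular, the Hamiltonian statement of \cite[Theorem 3.3]{K} cannot hold on all of $\M$. Theorems \ref{form} and \ref{ham} give the version that does hold, on a space of the same dimension, and provide the explicit formula asked for in \cite{K}. Theorem \ref{local} is a local non-existence result which also covers $N=2$ and transcendental brackets, provided the brackets with the $x_i$ are the customary ones.

Section 2 recalls the spectral transform, Section 3 contains the Hamiltonian theory, and Section 4 the obstruction.

\section{Spectral transform}

The material of this section is essentially that of \cite{KZ} (see also \cite{Pe}). We derive it in the form needed later. In Sections 2 and 3 we assume $2\le l\le N$. All constructions are made on dense open sets.

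The function
$$\phi(x,z)=\frac{\sigma(x+z)}{\sigma(x)\sigma(z)}=z^{-1}+\zeta(x)+O(z)$$
is, in the variable $z$, a meromorphic section of a flat line bundle $\LL_x$ on $\G_0$, which is trivial only for $x\in\Lambda$. Let $a$ be the $l\times N$ matrix with columns $a_i$, and $b$ the $N\times l$ matrix with rows $b_i$. Then $f=ba$ and $S=ab$. The Lax pair is
$$
L_{ij}=f_{ij}\phi(x_{ij}-\eta,z),\qquad
M_{ij}=f_{ij}\phi(x_{ij},z)\ \ (i\ne j),\qquad M_{ii}=f_{ii}(\zeta(z)-\zeta(\eta)).
$$
The matrix $L$ maps $\mathcal V=\oplus\LL_{x_i}$ to $\mathcal V\otimes\LL_{-\eta}$, and $\p_t-M$ preserves the monodromy of sections of $\mathcal V$. The difference $M-L$ is regular at $z=0$. If $M_0$ is its value there, the spin equations read
\begin{equation}\label{M0}
\dot a=-aM_0,\qquad \dot b=M_0b .
\end{equation}
So the entries of $\dot L-[M,L]$ are holomorphic sections of nontrivial flat bundles, and $\dot L=[M,L]$.

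\medskip\noindent{\bf Spectral curves.}
Since $f$ has rank $l$,
$$R(k,z)=\det(k-L(z))=k^N+\sum_{i=1}^Nr_i(z)k^{N-i},\qquad r_i\in\RR_i .$$
Here $\RR_i$ is the space of sections of $\LL_{-i\eta}$ with a pole of order at most $m_i=\min(i,l)$ at $z=0$, and $\RR_0=\C$. For $i\geq1$ we have $\dim\RR_i=m_i$. Hence such polynomials form an affine space $\mathcal B$ of dimension
$$n=Nl-l(l-1)/2 ,$$
and $\dim\M=2n$. For $r\in\RR_i$ put $\tilde r=\lim_{z\to0}z^{m_i}r$.

Let $\Sigma$ be the total space of $\LL_{-\eta}(0)$, with fibre coordinate $\kappa=zk$ near $z=0$. If $l<N$, blow it up at $z=\kappa=0$; the new charts are $(z,k)$ and $(\kappa,1/k)$. The space $\oplus_{i=0}^N\RR_ik^{N-i}$ is a linear system on $\Sigma$ with no base points and with two-dimensional image. By Bertini's theorem a general $R\in\mathcal B$ defines a smooth connected compact curve $\G$. It has the following marked points.
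\begin{itemize}
\item Over $z=0$ there are $l$ points $P_j^+$, where $zk$ takes distinct nonzero values $\kappa_j$. These are the eigenvalues of $S$.
\item Over $z=0$ there are also $N-l$ points $Q_j$, where $k$ takes distinct finite nonzero values.
\item There are $l$ simple zeros $P_j^-$ of $k$. They lie over the zeros $z_j$ of $\det L$, and $\sum z_j=N\eta$ in $\G_0$.
\end{itemize}
We write $P^\pm$, $Q$ for the corresponding divisors, $K$ for the canonical class, and $Z$ for the divisor of $dz$. The divisor $Z$ avoids the marked points, and $d\ln k$ does not vanish on it.

The differential $\alpha_0=k^{N-1}dz/R_k$ has divisor $(N-1)P^-+lQ$. Therefore the genus is $g=n-l+1$, and a dimension count gives
\begin{equation}\label{hol}
H^0(K)=\Big\{\sum_{i=0}^{N-1}s_ik^{N-1-i}\,\frac{dz}{R_k}\ :\ s_i\in\RR_i\Big\}.
\end{equation}
Up to nonzero factors, the values of such a differential at $P_j^+$ and $Q_j$ are
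\begin{equation}\label{val}
\sum_{i\le l}\tilde s_i\kappa_j^{\,l-1-i}\qquad\mbox{and}\qquad\sum_{i\ge l}\tilde s_i\,k(Q_j)^{N-1-i}.
\end{equation}
They all vanish only if every $\tilde s_i=0$. So $P^++Q$ imposes $N$ independent conditions on $H^0(K)$, and in particular $H^0(P^+)=\C$.

Put $\HH^\pm=H^0(K+P^\pm)$. Both spaces have dimension $n$. Throughout, $\delta$ denotes variation at fixed $z$. The formula
\begin{equation}\label{tan}
\xi=\delta\ln k\,dz=-\frac{\delta R}{kR_k}\,dz
\end{equation}
identifies the tangent space of $\mathcal B$ with $\HH^-$.

\medskip\noindent{\bf Eigenvectors.}
Let $\EE$ be the bundle of eigenvectors $c$ of $L$ on $\G$. Over $z=0$ the $N$ eigenlines are independent. Those at $P^+$ span the image of $b$, and those at $Q$ span the kernel of $a$. On $\M$ we choose vectors $c(P_j^+)$ by $a\,c(P_j^+)=e_j$, where $e_j$ is the standard basis of $\C^l$.

Let $\mathcal J^\pm$ be the family of generalized Jacobians whose points are a curve $\G$, a line bundle of degree $1-g$, and nonzero vectors in its fibres at the ordered points $P_j^\pm$. The tangent space to a fibre of $\mathcal J^\pm$ is dual to $\HH^\pm$.

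\begin{thm}\label{spec}
The map $\M/S_N\to\mathcal J^+$ is birational. It takes $D$ to a translation along the fibres whose velocity, up to sign, is the functional
\begin{equation}\label{vel}
v(\beta)=\sum_j\res_{P_j^+}k\beta,\qquad\beta\in\HH^+ .
\end{equation}
\end{thm}

To invert the map, take a general $\EE$. The bundle $z_*\EE^*$ has degree zero and no sections, so it is semistable. Its graded factors $\LL_{-x_i}$ are given by the intersection of the curve $x\mapsto\EE^*\otimes z^*\LL_x$ with the theta divisor. For a general translate this intersection is transversal, so the $x_i$ are distinct and $z_*\EE^*=\oplus\LL_{-x_i}$. Also $x_{ij}\ne\eta$, because $z^*\LL_{\eta}=\mathcal O(P^+-P^-)$ is nontrivial and the theta divisor meets its translate in codimension two.

Multiplication by $k$ is then the transpose of a matrix of the form $L$, with residue $f$ of rank $l$. The conditions $a\,c(P^+_j)=e_j$, $a\,c(Q_j)=0$ and $f=ba$ determine $a$ and $b$. This construction is a right inverse to the spectral map, and both spaces have dimension $2n$.

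For the flow, transport eigenvectors by $\dot c=Mc$ away from $z=0$ and by $\dot c=(M-L)c$ near $z=0$. By (\ref{M0}) the second rule keeps $a\,c(P_j^+)$ fixed. The two rules differ by the factor $e^{kt}$, which gives (\ref{vel}). The theorem is proved.

\section{Hamiltonian theory of the spin RS system}

Formula (\ref{tan}) involves $P^-$, whereas Theorem \ref{spec} involves $P^+$. This suggests a change of phase space. Add to $(x,a,b)$ nonzero vectors $u_j\in\ker L(z_j)$, $j=1,\dots,l$. Take the quotient by $GL_l$ and by the rescalings of the pairs $(a_i,b_i)$, which act on $L$ by diagonal conjugation and on the $u_j$ accordingly. Call the result $\widehat\M$. By the proof of Theorem \ref{spec}, $\widehat\M/S_N$ is birational to $\mathcal J^-$. We extend (\ref{rs}) to $\widehat\M$ by
\begin{equation}\label{u}
\dot u_j=M(z_j)u_j .
\end{equation}

The bundle $\EE^*(P^+-P^-)$ has degree $g-1$ and in general no sections. So there is a unique meromorphic eigenvector $c$ with zero divisor $P^+$ and $c(P_j^-)=u_j$. It has $n$ poles $\gamma_s$. Conversely, $R$ and $\gamma_1+\dots+\gamma_n$ determine $\EE$ and the $u_j$. Define
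\begin{equation}\label{om}
\omega=\sum_{s=1}^n\delta z(\gamma_s)\wedge\delta\ln k(\gamma_s).
\end{equation}

Let $X={\rm diag}(x_i)$ and $\Delta(z)=\det L(z)$. Define rows $u_j^*$ by $u_ju_j^*=\adj L(z_j)$, and put
$$\nabla u_j=\delta u_j-\zeta(z_j)\,\delta X\,u_j,\qquad \nabla u_j^*=\delta u_j^*+\zeta(z_j)\,u_j^*\,\delta X .$$
A prime denotes $\p/\p z$. Note that $L^{-1}$ is regular at $z=0$.

\begin{thm}\label{form}
In the original variables,
\begin{align}
2\omega={}&\res_{z=0}\Tr\Big[\zeta(z)\,\delta X\wedge(L^{-1}\delta L+\delta L\,L^{-1})+\zeta(z)^2L^{-1}\delta X\,L\wedge\delta X\Big]dz\notag\\
&-\Tr\big[L^{-1}(0)\,\delta b\wedge\delta a\big]
-\sum_{j=1}^l\frac{\nabla u_j^*\wedge L(z_j)\nabla u_j}{\Delta'(z_j)}\notag\\
&-\sum_{j=1}^l\delta z_j\wedge\frac{u_j^*L'(z_j)\nabla u_j-\nabla u_j^*\,L'(z_j)u_j}{\Delta'(z_j)} .\label{explicit}
\end{align}
\end{thm}

\noindent{\it Remark 1.} The right side uses only three Laurent coefficients of $L^{\pm1}$ at $z=0$, the zeros of $\Delta$, and the null vectors of $L$ at these zeros. On $\M$ one may fix the scale of $u_j$ by $\sum_{\nu,i}a_{\nu i}(u_j)_i\,\phi(-x_i,z_j)=1$. This is the normalization of \cite{K}, and (\ref{explicit}) then expresses the form $2\sum\delta z\wedge\delta\ln k$ of that paper in the coordinates of $\M$.

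\medskip

We use the residue method of \cite{KP,K}, with a term containing $\delta\ln R_k$ as in \cite[Ch.~5]{BBT}. Let $c^*$ be the left eigenvector with $c^*c=1$, so that $R_k\,cc^*=\adj(k-L)$. Put $h=\zeta(z)\delta X$ and
$$\nabla c=\delta c-hc,\qquad\nabla c^*=\delta c^*+c^*h,\qquad\nabla L=\delta L-[h,L].$$
These have the same monodromy as $c$, $c^*$ and $L$. Hence
$$\Omega=\big[k^{-1}c^*(\nabla L+\delta k)\wedge\nabla c-\delta\ln k\wedge\delta\ln R_k\big]dz$$
is a single-valued differential on $\G$. We compute its residues.

{\it The poles $\gamma_s$.} Here $\nabla c=c\,\delta z(\gamma_s)/(z-z(\gamma_s))+\dots$, the covector $c^*$ vanishes, and $c^*\nabla L\,c=\delta k$. The residue is $2\,\delta\ln k(\gamma_s)\wedge\delta z(\gamma_s)$. These residues add up to $-2\omega$.

{\it The branch points.} Conjugation by $e^{\zeta(z)X}$ turns $\nabla$ into $\delta$ locally. Use $k$ as the local coordinate and let $\delta'$ be the variation at fixed $k$. Then $\delta c=\delta'c+c_k\,\delta k$. The expressions $\delta k\,dz=-\delta'z\,dk$ and $z_kc^*$ are regular. So, modulo regular terms,
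$$k\Omega=\delta k\wedge\big(c^*\delta'c-c^*\delta'L\,c_k-\delta'\ln R_k\big)dz .$$
The identity $(L-k)c_k+(z_kL'-1)c=0$ gives $z_kc^*L'c=1$. Applying $\delta'$ to the same identity and multiplying by $c^*$ gives
$$c^*\delta'c-c^*\delta'L\,c_k=\delta'\ln z_k+z_kc^*\delta'(L'c).$$
Since $R_k=-z_kR_z$ and $R_z\ne0$, the differential $\Omega$ is regular.

{\it The points $P_j^-$.} From $c^*\nabla L=\delta k\,c^*+\nabla c^*(k-L)$ we get
$$\Omega=\big[\delta\ln k\wedge(2c^*\nabla c-\delta\ln R_k)+\nabla c^*\wedge(1-L/k)\nabla c\big]dz .$$
The residue is $-\delta z_j\wedge(2c^*\nabla c-\delta\ln R_k)-\nabla c^*\wedge L\nabla c/k'$. Put $w=c^*(P_j^-)$. At this point
$$\nabla c=\nabla u_j-c'\delta z_j,\quad \nabla c^*=\nabla w-c^{*\prime}\delta z_j,\quad Lc'=(k'-L')u_j,\quad c^{*\prime}L=w(k'-L').$$
Substitution turns the residue into
$$\delta z_j\wedge\delta\ln R_k-\frac1{k'}\Big[\nabla w\wedge L\nabla u_j+\delta z_j\wedge(wL'\nabla u_j-\nabla w\,L'u_j)\Big].$$
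Now $u_j^*=\pm R_kw$ and $\Delta'(z_j)=\pm R_kk'$, with the same sign. Passing from $w$ to $u_j^*$ cancels the first term and leaves the $j$-th terms of the two sums in (\ref{explicit}).

{\it The points over $z=0$.} Dividing $c$ by $z$ does not change $\Omega$. So we may take the matrix $C(z)$ of eigenvectors to be holomorphic and invertible. The forms $\delta\ln k$ and $\delta\ln R_k$ are regular on all sheets. Let $\hat k$ be the diagonal matrix of eigenvalues, $\theta=\delta C\,C^{-1}$ and $\vartheta=C\,\delta\ln\hat k\,C^{-1}$. Then $\delta L=[\theta,L]+L\vartheta$. Up to regular terms, the sum of $\Omega/dz$ over the sheets is
\begin{multline*}
\Tr\big[(L^{-1}(\theta-h)L+2\vartheta)\wedge(\theta-h)\big]\\
=\Tr\big[h\wedge(L^{-1}\delta L+\delta L\,L^{-1})+L^{-1}hL\wedge h\big]+\Tr\big[L^{-1}\theta L\wedge\theta+2\vartheta\wedge\theta\big].
\end{multline*}
The first trace gives the first line of (\ref{explicit}). The second has residue $\Tr[L^{-1}(0)\,\theta b\wedge a\theta]$.

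The matrix $L^{-1}(0)$ kills the eigenvectors at $P^+$, which span the image of $b$. Its image is spanned by the eigenvectors at $Q$, which $a$ kills. Hence $L^{-1}(0)\theta b=L^{-1}(0)\delta b$ and $a\theta L^{-1}(0)=-\delta a\,L^{-1}(0)$. This gives the remaining term of (\ref{explicit}). Since the sum of all residues is zero, the theorem is proved.

\medskip

Choose canonical cycles $\mathsf a_s,\mathsf b_s$ on $\G$, $s\le g$, and let $\mathsf a_{g+j}$, $j<l$, be small circles around $P_j^-$. Let $\hat\beta_s$ be the basis of $\HH^-$ dual to $\mathsf a_1,\dots,\mathsf a_n$. Put
$$I_s=\oint_{\mathsf a_s}\ln k\,dz\ \ (s\le g),\qquad I_{g+j}=-2\pi i\,z_j,\qquad\hat\varphi_s=\sum_{m=1}^n\int^{\gamma_m}\hat\beta_s ,$$
where all paths start at points with fixed $z$.

\begin{thm}\label{ham}
The form $\omega$ is symplectic on a dense open subset of $\widehat\M$, and $\omega=\sum\delta\hat\varphi_s\wedge\delta I_s$. Equations (\ref{rs}), (\ref{u}) are Hamiltonian with $H=\sum f_{ii}$.

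The completely reduced space $\PP/GL_l$ inherits a Poisson structure for which (\ref{rs}) is Hamiltonian. Its general leaves are given by $z_j={\rm const}$. They have dimension $2g$, and their symplectic form is (\ref{explicit}) without the last line.
\end{thm}

By (\ref{tan}) we have $\delta\ln k\,dz=\sum\delta I_s\,\hat\beta_s$, so the $I_s$ are local coordinates on $\mathcal B$. The differential of $\sum_m\int^{\gamma_m}\ln k\,dz$ equals $\sum_m\ln k(\gamma_m)\,\delta z(\gamma_m)+\sum_s\hat\varphi_s\,\delta I_s$. Applying $\delta$ again gives the first assertion.

The normalized eigenvector satisfies $\dot c=(M-\mu)c$ for a meromorphic function $\mu$ on $\G$. By (\ref{u}), $\mu$ vanishes on $P^-$. Since $M-L$ is regular, $\mu-k$ is regular over $z=0$. The other poles of $\mu$ are the $\gamma_s$, with principal parts $-\dot z(\gamma_s)/(z-z(\gamma_s))$. The residue theorem for $\mu\,\delta\ln k\,dz$ now gives
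$$i_D\omega=\sum_s\dot z(\gamma_s)\,(\delta\ln k)|_{\gamma_s}=\sum_j\res_{P_j^+}\delta k\,dz=\delta\sum_j\kappa_j=\delta H .$$
Finally, the flow of $I_{g+j}$ shifts only $\hat\varphi_{g+j}$. It therefore fixes $\EE$ and rescales the null vectors. Reduction by these flows proves the last assertion.

\section{Invariant brackets on the unreduced phase space}

We call a tensor field {\it algebraic} if it is rational on a finite branched cover of the phase space. Thus its coefficients may be any algebraic functions of the spins and of the $\wp(x_i)$, with arbitrary poles. Let $Y$ be any algebraic variety, and let $D$ act trivially on it.

\begin{thm}\label{main}
Let $N\ge3$, $l\ge2$ and $\eta\notin\Lambda$. Let $\{\,,\}$ be the bracket of an algebraic bivector field $\Pi$ on $\PP$, or on $\M\times Y$, which is preserved by $D$. The Jacobi identity is not assumed. Then every vector field $\{\,\cdot\,,F\}$ changes the spectral curve only by a variation of the form
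\begin{equation}\label{triv}
\delta k=\varepsilon_1k+\varepsilon_2\,\phi(-\eta,z).
\end{equation}
Consequently the branch points of $\G\to\G_0$ are Casimirs, and the corank of $\Pi$ is at least $n-2\ge3$. In particular, $D$ preserves no nondegenerate algebraic two-form on these spaces. (If $l>N$, then $\M$ and $n$ are taken with $l=N$.)
\end{thm}

\noindent{\it Remark 2.} The form of \cite[Theorem 3.3]{K} is algebraic and nondegenerate on $\M$, so it is not preserved by (\ref{rs}). Theorem \ref{ham} shows that one must either fix the $z_j$ or replace $\M$ by $\widehat\M$. The equations of \cite{AH,AHP} escape Theorem \ref{main} because they depend nontrivially on the added variables.

\medskip\noindent{\it Remark 3.} The proof reduces the problem to a version, for generalized Jacobians, of the cubic condition of Donagi and Markman \cite{DM}, and then solves that condition. The reduction is similar in spirit to Bogoyavlenskij's study of tensor invariants near real tori \cite{Bo}.

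\medskip

It is enough to treat $\M\times Y$ with $l\le N$. Indeed, $\PP$ is a product of this kind up to a finite cover, with $Y$ parametrizing the eigenspaces of $S$. For $l>N$ one uses that the $\rho_i$ vanish on $\ker S$ and take values in ${\rm im}\,S$. From now on $N\ge3$, so $g\ge4$.

\medskip\noindent{\bf Linear systems on the spectral curve.}
We need two facts due to Green \cite{Gr}. Let $\mathcal N$ be a line bundle on $\G$ without base points, with $h^0(\mathcal N)=r+1$.
\begin{itemize}
\item[(a)] If $r=1$, or if $\mathcal N$ maps $\G$ birationally onto its image, then the multiplication $H^0(\mathcal N)\otimes H^0(K)\to H^0(K+\mathcal N)$ is onto.
\item[(b)] If the map is birational, $\deg\mathcal N>r+1$, and the image lies on no surface of degree $r-1$ in $\mathbb P^r$, then the following Koszul sequence is exact in the middle:
$$\wedge^2H^0(\mathcal N)\otimes H^0(K)\to H^0(\mathcal N)\otimes H^0(K+\mathcal N)\to H^0(K+2\mathcal N).$$
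\end{itemize}
By the duality theorem \cite[(2.c.6)]{Gr}, the cokernel in (a) and the homology in (b) are dual to $K_{r-1,1}(\G,\mathcal N)$ and $K_{r-2,1}(\G,\mathcal N)$. These groups vanish by the $K_{p,1}$ theorem \cite[(3.c.1)]{Gr}. The case $r=1$ is the base point free pencil trick.

Put $G=P^-+Q$ and $y=\phi(-\eta,z)/k$. The function $y$ has pole divisor $G$, and $y(P_j^+)=1/\kappa_j$.

\begin{lem}\label{lin}
For general $\G$ the following hold.

(i) $H^0(G)=\langle1,y\rangle$. If $l<N$, then $H^0(G+P^+)=H^0(G)$. If $l=N$, there is one more generator, and it has poles at all the $P_j^+$.

(ii) The conclusion of (a) holds for $K+P^\pm$ and for $K-G$.

(iii) The conclusion of (b) holds for $K+P^+$.
\end{lem}

A differential (\ref{hol}) vanishes on $P^-$ exactly when $s_{N-1}$ vanishes at all the $z_j$. This forces $s_{N-1}=0$: for $l=N$ by degree, and for $l<N$ because $N\eta\ne(N-1)\eta$. By (\ref{val}), $G$ then imposes $N-1$ conditions on $H^0(K)$, and $P^+$ imposes $\min(l,N-1)$ more. The Riemann--Roch theorem gives (i). The extra generator is $y\,(\zeta(z)-\zeta(z-\eta))$.

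Let $\psi=\wp(z-\eta)-\wp(\eta)$. The differentials $\alpha_0$, $y\alpha_0$, $y^2\alpha_0$ and $\psi y^2\alpha_0$ are holomorphic. The functions $y$ and $\psi$ generate the function field of $\G$. Otherwise the equation $1+\sum r_i\,\phi(-\eta,z)^{-i}y^i=0$ would be invariant under $z\mapsto2\eta-z$, whereas its coefficient of $y^3$ has a pole of odd order at $z=\eta$. Thus $\G$ is not hyperelliptic, and the base point free systems $K+P^\pm$ are birational.

The system $K-G$ contains $\alpha_0$, so its base points can lie only in $G$. If $l<N$, it contains $y^{l-1}\alpha_0$, which has simple zeros on $Q$. It also contains $sk\,dz/R_k$, where $s\ne0$ is a fixed element of $\RR_{N-2}$ with at most a simple pole; this has simple zeros on $P^-$. So there are no base points. For $N=3$ the system is a pencil. For $N\ge4$ it contains $\alpha_0$, $y\alpha_0$, $\psi y^2\alpha_0$ and is birational. This proves (ii).

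For (iii), suppose that the image of $\G$ in $\mathbb P^{n-1}$ lies on a surface of minimal degree. The Veronese surface would require $n=6$, that is $N=l=3$. The curve then has odd degree $9$, which is impossible. So the surface is a rational scroll.

Its lines cut out a pencil on $\G$, whose general moving divisor $E$ consists of collinear points. They remain collinear in the canonical embedding, so Clifford's theorem leaves only $\deg E=3$. By Riemann--Roch, collinearity in $\mathbb P^{n-1}$ means that $P^+$ is contained in a member of $|E|$. On the other hand, the linear projection $(\alpha_0:y\alpha_0:y^2\alpha_0)$ sends the three collinear points to a smooth conic, so they have the same image. Hence $y$ is constant on each member of $|E|$. This contradicts $\kappa_1\ne\kappa_2$, and the lemma is proved.

\medskip\noindent{\bf Variation of periods.}
For a cubic differential $C$ regular on $Z$ put
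$$\langle C\rangle=\sum_Z\res\frac{C}{dz\,d\ln k}.$$
Differentials in $H^0(K+Z+P^\pm)$ have arbitrary principal parts on $Z$. So Lemma \ref{lin}(ii) implies:
\begin{equation}\label{nondeg}
\mbox{if }\xi\in\HH^\mp\mbox{ and }\langle\xi\beta\alpha\rangle=0\mbox{ for all }\beta\in\HH^\pm,\ \alpha\in H^0(K),\mbox{ then }\xi|_Z=0 .
\end{equation}

Let $\beta_s$ be the basis of $\HH^+$ dual to $\mathsf a_1,\dots,\mathsf a_g$ and to small circles around $P_1^+,\dots,P_{l-1}^+$. Put $B_{sm}=\oint_{\mathsf b_m}\beta_s$ and $v_s=v(\beta_s)$. A fibre of $\mathcal J^+$ is then $\mathcal A=\C^n/(\mathbb Z^n+B\mathbb Z^g)$.

Let $\p_\xi$ be the derivative along $\xi\in\HH^-$, as in (\ref{tan}). The differential $\p_\xi\beta_s$ has zero $\mathsf a$-periods and no residues, and its poles lie on $Z$. Comparing variations at fixed $z$ and at fixed $k$, we see that its primitive has principal part $\xi\beta_s/(dz\,d\ln k)$ there. The bilinear relations give
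\begin{equation}\label{rauch}
\p_\xi B_{sm}=\pm2\pi i\,\langle\xi\beta_s\beta_m\rangle,\qquad\p_\xi v_s=\mathcal T(\xi\beta_s),\qquad
\mathcal T(q)=\langle q\,d\Theta\rangle+v(q/dz).
\end{equation}
Here $d\Theta$ is the normalized differential of the second kind with the same principal parts as $dk$ at $P^+$ and no other poles. For the second formula, note that $\p_\xi v_s=v(\xi\beta_s/dz)+v(\p_\xi\beta_s)$, and that the residues of $\Theta\,\p_\xi\beta_s$ add up to zero.

\begin{lem}\label{dense}
For $R$ outside a countable union of proper analytic subsets of $\mathcal B$, the orbits of $D$ are Zariski dense in $\mathcal A$.
\end{lem}

We first find the monodromy of the family of curves. The systems $\RR_{N-1}$ and $\RR_N$ have no base points, have no common ramification point, and together separate general points of $\G_0$. For $l\ge3$ this holds because $\RR_N$ is very ample. For $l=2$ their involutions $z\mapsto(N-1)\eta-z$ and $z\mapsto N\eta-z$ are different.

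It follows that our linear system maps $\Sigma$ birationally onto its image. The sections $r_{N-1}k$ and $r_N$ show that the differential has rank two, except at finitely many points with $k=0$, where it has rank one. (For $l<N$, on the line $1/k=0$ use instead the terms with $i=l-1,l,l+1$.) So, up to codimension two, the singular curves form the dual variety of the image. This variety is irreducible, and by biduality, if it is a hypersurface, its general member has a single node. The monodromy group of $H^1(\G,\mathbb Q)$ is therefore generated by conjugate Picard--Lefschetz transvections, and its Zariski closure is connected.

The total space of the family is birational to $\G_0\times\mathbb P^n$. By the invariant cycle theorem \cite[4.1.1]{De}, the invariant classes are exactly $z^*H^1(\G_0)$. The vanishing cycles span its orthogonal complement. A subrepresentation that is not contained in $z^*H^1(\G_0)$ contains one vanishing cycle, and hence all of them.

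For very general $R$, every abelian subvariety of the Jacobian $J(\G)$ deforms with the curve. It has a finite monodromy orbit, since there are finitely many abelian subvarieties of a given degree. By connectedness it is invariant. So the only proper nonzero abelian subvarieties are $z^*\G_0$ and the Prym variety.

The velocity $v$ is not tangent to the Prym variety, because $v(dz)=\sum\kappa_j\ne0$. The tangent to $z^*\G_0$ is the functional $\alpha\mapsto\sum_{P^++Q}\alpha/dz$. It is not proportional to $v(\alpha)=\sum\kappa_j(\alpha/dz)(P_j^+)$, since these values are independent and $\kappa_1\ne\kappa_2$. Thus the Zariski closure $\mathcal A'$ of the subgroup $\C v$ maps onto $J(\G)$.

If $\mathcal A'\ne\mathcal A$, then $\mathcal A/\mathcal A'$ is a torus and $\mathcal A$ has a nontrivial character. This gives a nonzero $\beta\in\HH^+$ with integer periods. For very general $R$ these periods are constant in the family. By (\ref{rauch}) and (\ref{nondeg}), $\beta$ vanishes on $Z$, so $\beta/dz\in H^0(P^+)=\C$. A nonzero holomorphic differential cannot have only real periods. The lemma is proved.

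\medskip\noindent{\bf Reduction to linear algebra.}
Let $\tau_i$ be local coordinates on $\mathcal B\times Y$, and let $\varphi_s$ be the linear coordinates on $\mathcal A$, measured from a local section. By Theorem \ref{spec}, $\pm D=\sum v_s(\tau)\p_s$, where $\p_s=\p/\p\varphi_s$. The $\p_s$ are algebraic on each fibre and commute with $D$. By Lemma \ref{dense}, a first integral which is algebraic on the fibres depends only on $\tau$.

This applies first to $\{\tau_i,\tau_j\}$. Hence the Lie derivative $\Pi'$ of $\Pi$ along $\p_m$, which is again $D$-invariant, has no $\tau\tau$ components. Its components $\p_m\{\tau_i,\varphi_s\}$ are then algebraic on the fibres. They are first integrals, because $D\varphi_s$ depends only on $\tau$. So $\{\tau_i,\varphi_s\}$ is affine in $\varphi$. It has finitely many branches under the shifts by $\mathbb Z^n$, so it does not depend on $\varphi$.

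Now $\Pi'$ has only $\varphi\varphi$ components, and the same argument shows that $\{\varphi_s,\varphi_t\}$ does not depend on $\varphi$.

The shifts $\varphi_s\mapsto\varphi_s+pB_{sm}(\tau)$, $p\in\mathbb Z$, permute the finitely many branches of $\Pi$. They change its coefficients polynomially in $p$, so they do not change them at all. Together with $D$-invariance this gives
\begin{equation}\label{cond}
\{B_{sm},\tau_i\}=0,\qquad\{B_{sm},\varphi_t\}=\{B_{tm},\varphi_s\},\qquad\{v_s,\varphi_t\}=\{v_t,\varphi_s\}.
\end{equation}

It suffices to show that the variations $\xi\in\HH^-$ produced by $\{\cdot,\tau_i\}$ and $\{\cdot,\varphi_s\}$ vanish on $Z$. For then $\delta\ln k=\xi/dz\in H^0(P^-)\subset\langle1,y\rangle$, which is (\ref{triv}). For $\{\cdot,\tau_i\}$ this follows from (\ref{cond}), (\ref{rauch}) and (\ref{nondeg}).

Define a linear map $\iota:\HH^+\to\HH^-$ by letting $\iota\beta_s$ be the variation produced by $\{\cdot,\varphi_s\}$. For $\beta,\beta'\in\HH^+$ put $q_{\beta\beta'}=\beta\,\iota\beta'-\beta'\,\iota\beta$. The last two conditions in (\ref{cond}) become
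\begin{equation}\label{cubic}
\langle q_{\beta\beta'}\,\alpha\rangle=0\quad\mbox{for all }\alpha\in H^0(K),\qquad\mathcal T(q_{\beta\beta'})=0 .
\end{equation}

\begin{lem}\label{key}
If a linear map $\iota:\HH^+\to\HH^-$ satisfies (\ref{cubic}), then every $\iota\beta$ vanishes on $Z$.
\end{lem}

{\it Step 1.} Consider the functional $\beta\otimes q\mapsto\langle\iota\beta\,q\rangle$ on $\HH^+\otimes H^0(2K+P^+)$. By (\ref{cubic}) it kills the image of the Koszul map. Lemma \ref{lin}(iii) gives a functional $\lambda$ on $H^0(3K+2P^+)$ with $\lambda(\beta q)=\langle\iota\beta\,q\rangle$.

For holomorphic $\alpha$ we have $\lambda(\alpha\beta'dz)=\langle\iota\alpha\,\beta'dz\rangle=0$. By Lemma \ref{lin}(ii), $\lambda$ vanishes on $dz\cdot H^0(2K+P^+)$. So it factors through restriction to $Z+P^+$. Thus there are a function $F$ on the divisor $Z$ and constants $\lambda_j$ such that, for $q=\theta\,dz$,
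$$\sum_Z\res\frac{F\beta-\iota\beta}{d\ln k}\,\theta+\sum_j\lambda_j\res_{P_j^+}\beta\ \res_{P_j^+}\theta=0,\qquad\theta\in H^0(K+Z+P^+).$$
The only relation among the principal parts of $\theta$ is the residue theorem. Hence there is a constant $\mu(\beta)$ with
\begin{equation}\label{F}
\iota\beta=F\beta-\mu(\beta)\,d\ln k\ \mbox{ on }Z,\qquad\mu(\beta)=\lambda_j\res_{P_j^+}\beta\ \mbox{ for every }j .
\end{equation}
So $\mu$ vanishes on holomorphic differentials. If $l\ge3$ it vanishes identically, since $\HH^+$ is spanned by differentials with at most two poles.

{\it Step 2.} Let $\alpha\in H^0(K)$ and $\gamma\in H^0(K-G)$. The differential $\gamma\,\iota\alpha/dz$ has poles only on $Z$. Therefore $\sum_Z\res F\alpha\gamma/dz=0$. By Lemma \ref{lin}(ii) the expressions $\alpha\gamma/dz$ span $H^0(K+Z-G)$. By Serre duality, $F$ is the restriction to $Z$ of an element of $H^0(G)$. So we may take $F=F_0+F_1y$ with constants $F_0,F_1$.

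{\it Step 3.} By (\ref{F}), the function
$$h_\beta=\big(F\beta-\mu(\beta)\,d\ln k-\iota\beta\big)/dz$$
belongs to $H^0(G+P^+)$. Its polar coefficient at $P_j^+$ is $F(P_j^+)\res_{P_j^+}\beta+\mu(\beta)$.

Let $l\ge3$, and take $\beta$ with exactly two poles. Then $h_\beta$ is regular at one of the $P_j^+$, and by Lemma \ref{lin}(i) at all of them. Thus $F_0+F_1/\kappa_j=0$ for all $j$, and $F=0$.

Let $l=2$. Then $l<N$, so $h_\beta\in\langle1,y\rangle$ and the polar coefficients vanish. This gives $F(P_1^+)+F(P_2^+)=0$. For holomorphic $\beta$, comparison of the poles at $Q_1$ gives $h_\beta={\rm const}+F_1\,(\beta/dz)(Q_1)\,y$. By (\ref{val}) we can choose holomorphic $\beta,\beta'$ for which $\beta/dz$ and $\beta'/dz$ take the values $(0,0,1)$ and $(\kappa_2,-\kappa_1,0)$ at $(P_1^+,P_2^+,Q_1)$. Then $q_{\beta\beta'}=(h_\beta\beta'-h_{\beta'}\beta)\,dz$, and
$$0=\mathcal T(q_{\beta\beta'})=v(h_\beta\beta'-h_{\beta'}\beta)=F_1(\kappa_2-\kappa_1).$$
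So $F_1=0$. It follows that $F_0=0$ and $\mu=0$.

In both cases (\ref{F}) shows that $\iota\beta$ vanishes on $Z$. This proves the lemma and Theorem \ref{main}.

\medskip\noindent{\bf A local obstruction.}
Theorem \ref{main} does not cover $N=2$ or transcendental brackets. A local statement needs some extra hypothesis, since a nonvanishing vector field in even dimension is locally Hamiltonian. We use the relations shared, up to a constant factor, by the brackets of \cite{AF,CF,AH}.

\begin{thm}\label{local}
Let $N\ge2$, $l\ge2$ and $\eta\notin\Lambda$. No open subset of $\PP$ carries a holomorphic Poisson bracket which is preserved by $D$ and satisfies $\{x_i,x_j\}=0$ and $\{x_i,\rho_j\}=\delta_{ij}\rho_j$.
\end{thm}

Suppose such a bracket exists. Write $X_F=\{\cdot,F\}$ and $p_i=f_{ii}$. Decompose $D=\sum D_j$, where $D_j$ consists of the terms proportional to $\rho_j$:
$$D_jx_i=\delta_{ij}p_j,\qquad D_j\rho_j=0,\qquad D_ja_i=V(x_{ij})\rho_ja_i,\quad D_jb_i=-V(x_{ji})b_i\rho_j\quad(i\ne j).$$
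The field $-X_{x_j}$ is the Euler field that rescales $\rho_j$. Invariance therefore gives $X_{p_j}=[D,X_{x_j}]=D_j$.

Put $x=x_{12}$, $V_\pm=V(\pm x)$, $W=V_+-V_-$, $A=V_-'+V_-^2$ and $h=f_{12}f_{21}$. Primes now denote $d/dx$. Then $D_1p_2=-Wh$ and $D_1h=-Wp_1h$. By the Jacobi identity, $T=[D_1,D_2]$ equals $X_{-Wh}$, and
\begin{equation}\label{jac}
[D_1,T]=X_{-Up_1Wh},\qquad U=W'/W-W .
\end{equation}
Direct differentiation gives $Tx=0$ and
$$Ta_2=Ap_2\,\rho_1a_2-V_+V_-h\,a_2,\qquad T\rho_1=p_1\big((V_+'-V_+^2)\rho_2\rho_1-A\rho_1\rho_2\big)+2V_+V_-h\,\rho_1 .$$
Apply both sides of (\ref{jac}) to $a_2$ and compute modulo $\C a_2$, where the fields $X_{x_j}$ act trivially. We get
$$\big[(A'+AV_-)p_1p_2-(AW+2V_+V_-^2)h\big]\rho_1a_2\equiv\big[UAp_1p_2-UWV_-h\big]\rho_1a_2 .$$

For $l\ge2$ the vector $\rho_1a_2$ is in general not parallel to $a_2$, and the functions $x$, $p_1p_2$, $h$ are independent. Hence $A'+AV_-=UA$. Since $A=2x^{-2}+\dots$ is not zero, this can be written as
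$$\big(\ln(A/W)\big)'=-V_+=\zeta(x+\eta)-\zeta(x).$$
So $A/W$ is an elliptic function with a single simple pole, which is impossible. The theorem is proved.

\medskip\noindent{\it Remark 4.} The last equation gives $A/W={\rm const}\cdot\sigma(x+\eta)/\sigma(x)$. In the rational case $V(x)=1/x-1/(x+\eta)$ one finds $A/W=(x+\eta)/(\eta x)$, which has this form. So the obstruction disappears in that degeneration, in agreement with \cite{AF}.

\end{document}
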